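\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\DeclareMathOperator{\codim}{codim}

\title{A Short Proof of Yamagishi's Theorem on Semiprime Solutions}
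\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be an integral form of degree $d\geq 2$. S.~Yamagishi proved that,
under the natural local conditions, $F$ has infinitely many zeros all of whose
coordinates are products of two primes, once its singular locus has codimension
greater than $4^d\cdot 8(2d-1)$. We give a short, self-contained proof of this
theorem and of its quantitative version, and find that $4^d\cdot 2(2d-1)$
suffices. The geometry of numbers behind the Weyl inequalities of Birch and
Schindler is replaced by a convexity property of Gaussian exponential sums,
which is proved by expanding a square.
\end{abstract}

\section{Introduction}

When a polynomial equation has many integer solutions, one hopes to find some
whose coordinates are primes, or at least have few prime factors. Let $d\geq2$,
let $f\in\Z[z_1,\ldots,z_n]$ have degree $d$, and let $F$ be its homogeneous
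part of degree $d$. We study the equation
\begin{equation}\label{main}
f(\z)=0
\end{equation}
under the following assumption.

\medskip
\noindent\textbf{Local conditions ($\star$).} The form $F$ has a non-singular
zero in $(0,1)^n$, and for each prime $p$ the polynomial $f$ has a non-singular
zero in $(\Z_p^\times)^n$.
\medskip

Put $V_F^*=\{\z\in\C^n:\nabla F(\z)=\mathbf 0\}$ and
$\codim V_F^*=n-\dim V_F^*$. For integer solutions, B.~J.~Birch \cite{B} needs
$\codim V_F^*>2^d(d-1)$. With the same bound, \'A.~Magyar and T.~Titichetrakun
\cite{MT} found zeros of $F$ with $O(n^{3/2}d^2)$ prime factors in each
coordinate. B.~Cook and \'A.~Magyar \cite{CM} found prime zeros when the
codimension is of tower size in $d$. For semiprimes, that is, products of two
primes which may be equal, S.~Yamagishi proved the following.

\begin{thm}[{\cite[Theorem 1.3]{Y1}}]\label{old}
If $f=F$ satisfies \textup{($\star$)} and $\codim V_F^*>4^d\cdot8(2d-1)$, then
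\eqref{main} has infinitely many solutions in semiprimes.
\end{thm}

The bound for prime zeros has since been lowered to $O(d^54^d)$ by Yamagishi
\cite{Y2} and to $O(d^24^d)$ by J.~Liu and L.~Zhao \cite{LZ} (see the account in
\cite{DY}). For non-singular $F$ with $d\geq4$, Y.~Diao and Yamagishi \cite{DY}
need only $n\geq24d^42^d$. Doubling a prime zero of $F$ gives a semiprime zero,
but these results do not cover the whole range of Theorem \ref{old}, and their
proofs add further machinery to Birch's. We also mention that N.~Wang \cite{W}
has reached codimension $O(d2^d)$ in the related problem of friable coordinates.

Our purpose is to give a simpler proof of Theorem \ref{old}. A better constant
comes out as a by-product.

\begin{thm}\label{new}
If $f$ satisfies \textup{($\star$)} and $\codim V_F^*>4^d\cdot2(2d-1)$, then
\eqref{main} has infinitely many solutions in semiprimes.
\end{thm}

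This is a consequence of Theorem \ref{quant}, which counts solutions whose prime
factors have prescribed sizes, and which contains the quantitative result
\cite[Theorem 5.2]{Y1}.

We take from \cite{Y1} the idea of solving $f(x_1y_1,\ldots,x_ny_n)=0$ in primes
by the circle method, with the prime weights removed by the Cauchy--Schwarz
inequality. The proof in \cite{Y1} then rests on an extension of D.~Schindler's
Weyl inequality for bihomogeneous forms \cite{S}, on three comparisons of
singular loci, and on a separate study of exponential sums to prime power
moduli. We use none of these results, thanks to three observations.

The main one is that a multilinear exponential sum with Gaussian weights is a
discretely convex function of the logarithms of its lengths, when the product of
the lengths is fixed (Lemma \ref{convex}). All but one of the variables can
therefore be shortened without loss. This does the job of Davenport's shrinking
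lemma \cite[Lemma 12.6]{D1} and of its variant in \cite{S}, and it makes no
difference whether the original lengths are equal. The second is that the
resulting estimate, Proposition \ref{bilinear}, holds for all bounded weights
and loses no logarithm. It thus controls the singular series and the singular
integral as well as the minor arcs. The third is that restricting to the
diagonal $\x=\y$ leaves a single variety to be compared with $V_F^*$, and the
comparison takes a few lines (Lemma \ref{half}).

Several ingredients are borrowed. Lemma \ref{weights} is a Gaussian form of the
iterated Cauchy--Schwarz argument of L.~Babai, N.~Nisan and M.~Szegedy
\cite{BNS}, familiar from the theory of box norms. The identity \eqref{para} is
classical, and O.~Regev and N.~Stephens-Davidowitz \cite{RS} used it to prove
related inequalities for Gaussian sums over lattices. We have not seen it used
in place of the shrinking lemma. Intersecting with a diagonal, and deducing
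local estimates from a Weyl inequality, are both devices found in \cite{B}.

In Section \ref{sec2} we state an asymptotic formula for prime solutions and
prove the lemmas on Gaussian sums. Sections \ref{sec3} and \ref{sec4} treat the
minor and major arcs. The results on semiprimes are deduced in Section
\ref{sec5}.

We write $e(t)=e^{2\pi it}$ and $\x\y=(x_1y_1,\ldots,x_ny_n)$. The Euclidean
norm of $\bxi$ is $|\bxi|$, and $\|\bxi\|$ is its distance to the nearest
integer point. Vectors under a summation sign run over integer points. The group
of units modulo $q$ is $\UU_q$, and $\phi(q)$ is its order. Implied constants
may depend on $f$ and on the fixed parameters $k,\delta,\kappa,\varepsilon,B,c$,
but on nothing else.

\section{Preliminaries}\label{sec2}

Fix $0<\delta\leq1/2$. Let $N$ be large, and put $X=N^{1-\delta}$ and
$Y=N^\delta$. Let $\Lambda^*(m)$ be $\log m$ when $m$ is prime and $0$
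otherwise. For a function $\lambda$ on $\mathbb N$ we write
$\lambda(\x)=\lambda(x_1)\cdots\lambda(x_n)$ and
\[
S_\lambda(\alpha)=\sum_{\x\in[1,X]^n}\ \sum_{\y\in[1,Y]^n}
\lambda(\x)\lambda(\y)\,e(\alpha f(\x\y)).
\]
With $S=S_{\Lambda^*}$, the weighted number of prime solutions of $f(\x\y)=0$ is
\begin{equation}\label{orth}
\mathcal N_\wp(N)=
\sum_{\substack{\x\in[1,X]^n,\ \y\in[1,Y]^n\\ f(\x\y)=0}}
\Lambda^*(\x)\Lambda^*(\y)=\int_{\R/\Z}S(\alpha)\,d\alpha .
\end{equation}
Let
\[
Z=\{\z\in\C^n: z_i\,\partial_iF(\z)=0\ \ (1\leq i\leq n)\},
\qquad \rho=n-\dim Z .
\]
The next theorem occupies us until the end of Section \ref{sec4}.

\begin{thm}\label{asym}
Suppose that
\begin{equation}\label{hyp}
\rho>2^{2d-1}\max\{2(2d-1),\,d/\delta\}.
\end{equation}
Then there is a constant $\sigma_f$ such that, for every $c>0$,
\[
\mathcal N_\wp(N)=\sigma_fN^{n-d}+O\big(N^{n-d}(\log N)^{-c}\big).
\]
If $f$ satisfies \textup{($\star$)}, then $\sigma_f>0$.
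\end{thm}

Besides Poisson summation and Hensel's lemma, we quote three standard facts.
\begin{enumerate}
\item[(A)] If an affine variety is defined by forms of positive degree, then
imposing $r$ more such equations lowers its dimension by at most $r$
\cite[Proposition I.7.1]{H}.
\item[(B)] For $L\geq1$, an affine variety $V$ has $O_V(L^{\dim V})$ integer
points of norm at most $L$ \cite[Lemma 3.1]{B}.
\item[(C)] The Siegel--Walfisz theorem \cite[Chapter 22]{D2}: for fixed $B,c>0$,
uniformly for $P\geq2$, $q\leq(\log P)^B$, $r\in\Z$ and $0\leq t\leq1$,
\[
\sum_{\substack{m\leq tP\\ m\equiv r\ (\mathrm{mod}\ q)}}\Lambda^*(m)
=\frac{\mathbf 1_{\UU_q}(r)}{\phi(q)}\,tP+O\big(P(\log P)^{-c}\big).
\]
\end{enumerate}

For $P>0$ and $\x,\bxi\in\R^n$ define
\[
g_P(\x)=P^{-n}\exp(-\pi|\x|^2/P^2),\qquad
\theta_P(\bxi)=\sum_{\x}g_P(\x)e(\bxi\cdot\x).
\]
For any $\z\in\R^n$, Poisson summation gives
\[
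\sum_{\x}g_P(\x-\z)e(\bxi\cdot\x)
=\sum_{\m}e(\z\cdot(\bxi-\m))\exp(-\pi P^2|\bxi-\m|^2).
\]
Hence $\theta_P(\bxi)>0$, and the left side has modulus at most
$\theta_P(\bxi)$ whatever $\z$ is. The same formula shows that
\begin{equation}\label{decay}
\theta_P(\bxi)\ll\exp(-P^2\|\bxi\|^2)\qquad(P\geq1/2).
\end{equation}
In particular, $g_P$ has total mass $O(1)$ on $\Z^n$ for such $P$. By the
parallelogram law,
\begin{equation}\label{para}
g_P(\x+\h)\,g_P(\x)=g_{\sqrt2P}(\h)\,g_{P/\sqrt2}(\x+\h/2),
\end{equation}
and therefore
\begin{equation}\label{key}
\Big|\sum_{\x}g_P(\x+\h)g_P(\x)e(\bxi\cdot\x)\Big|
\leq g_{\sqrt2P}(\h)\,\theta_{P/\sqrt2}(\bxi).
\end{equation}

Let $\Phi$ be a real multilinear form in $\bu=(\bu_1,\ldots,\bu_k)\in(\R^n)^k$.
For a tuple $\bP=(P_1,\ldots,P_k)$ of positive numbers put
\[
g_{\bP}(\bu)=g_{P_1}(\bu_1)\cdots g_{P_k}(\bu_k),\qquad
T_\Phi(\bP)=\sum_{\bu}g_{\bP}(\bu)\,e(\Phi(\bu)).
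\]
Summing over $\bu_k$ first, we see that $T_\Phi(\bP)>0$. Our first lemma removes
arbitrary weights from such a sum.

\begin{lem}\label{weights}
Let $P_1,\ldots,P_k\geq1$. For each $j$ let $b_j(\bu)$ be a function of modulus
at most $1$ which does not depend on $\bu_j$. Then, uniformly in $\Phi$,
\[
\Big|\sum_{\bu}g_{\bP}(\bu)\,b_1(\bu)\cdots b_k(\bu)\,e(\Phi(\bu))\Big|^{2^{k-1}}
\ll T_\Phi(\sqrt2P_1,\ldots,\sqrt2P_{k-1},P_k).
\]
\end{lem}

\begin{proof}
We use induction on $k$. If $k=1$, then $b_1$ is constant and the claim is
clear. Let $k\geq2$, call the sum $U$, and write $\w=(\bu_2,\ldots,\bu_k)$. The
Cauchy--Schwarz inequality in $\w$ removes $b_1$ and gives
\[
|U|^2\ll\sum_{\x,\h}g_{P_1}(\x+\h)g_{P_1}(\x)\,|U_{\x,\h}|,
\]
where
\[
U_{\x,\h}=\sum_{\w}g_{(P_2,\ldots,P_k)}(\w)\,e(\Phi(\h,\w))
\prod_{j=2}^kb_j(\x+\h,\w)\overline{b_j(\x,\w)} .
\]
By H\"older's inequality and the inductive hypothesis,
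\[
|U|^{2^{k-1}}\ll\sum_{\x,\h}g_{P_1}(\x+\h)g_{P_1}(\x)\,
T_{\Phi(\h,\cdot)}(\sqrt2P_2,\ldots,\sqrt2P_{k-1},P_k).
\]
By \eqref{key} and \eqref{decay}, summing the Gaussian factors over $\x$ gives
$O(g_{\sqrt2P_1}(\h))$. The lemma follows.
\end{proof}

Squaring once more gives the convexity on which the paper rests.

\begin{lem}\label{convex}
For $i\neq j$, let $\bP^{ij}$ be obtained from $\bP$ by multiplying $P_i$ by
$\sqrt2$ and dividing $P_j$ by $\sqrt2$. Then
\[
2\,T_\Phi(\bP)\leq T_\Phi(\bP^{ij})+T_\Phi(\bP^{ji}).
\]
\end{lem}

\begin{proof}
We may fix the vectors other than $\bu_i,\bu_j$ and sum over them afterwards, so
it is enough to treat $k=2$. We identify linear forms with their coefficient
vectors. Since
\[
\Phi(\x+\h,\y+\bl)-\Phi(\x,\y)=\Phi(\x,\bl)+\Phi(\h,\y)+\Phi(\h,\bl),
\]
the sums over $\x$ and $\y$ separate when we expand $|T_\Phi(\bP)|^2$. Applying
\eqref{key} to each, we get
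\begin{align*}
T_\Phi(\bP)^2
&\leq\sum_{\h,\bl}
\Big|\sum_{\x}g_{P_1}(\x+\h)g_{P_1}(\x)e(\Phi(\x,\bl))\Big|\,
\Big|\sum_{\y}g_{P_2}(\y+\bl)g_{P_2}(\y)e(\Phi(\h,\y))\Big|\\
&\leq\sum_{\h}g_{\sqrt2P_1}(\h)\,\theta_{P_2/\sqrt2}(\Phi(\h,\cdot))\
\sum_{\bl}g_{\sqrt2P_2}(\bl)\,\theta_{P_1/\sqrt2}(\Phi(\cdot,\bl))\\
&=T_\Phi(\bP^{12})\,T_\Phi(\bP^{21}).
\end{align*}
Now use the inequality of arithmetic and geometric means.
\end{proof}

\begin{cor}\label{shrink}
Let $P_1,\ldots,P_k\geq H>0$. Then $T_\Phi(\bP)\leq T_\Phi(\bP')$ for some
$\bP'$ with $P_1'\cdots P_k'=P_1\cdots P_k$, all of whose entries are at least
$H$, and at most one of whose entries is at least $\sqrt2H$.
\end{cor}

\begin{proof}
Suppose that $P_i,P_j\geq\sqrt2H$ with $i\neq j$. Replace these entries by
$2^{m/2}P_i$ and $2^{-m/2}P_j$, where $m\in\Z$. By Lemma \ref{convex} the values
of $T_\Phi$ form a convex sequence in $m$. The integers $m$ for which both
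entries are at least $H$ form a finite interval containing $0$, and on it the
sequence attains its maximum at an endpoint. There one of the two entries is
less than $\sqrt2H$. We have thus reduced the number of entries that are at
least $\sqrt2H$ without decreasing $T_\Phi$, and we repeat.
\end{proof}

\section{The minor arcs estimate}\label{sec3}

For $Q\geq1$ let
\[
\M(Q)=\{\alpha\in\R/\Z:\ \|q\alpha\|\leq QN^{-d}
\text{ for some integer }1\leq q\leq Q\},
\]
and let $\mathfrak m(Q)$ be its complement. The measure of $\M(Q)$ is at most
$2Q^2N^{-d}$.

From now on $k=2d$. Substitute
\begin{equation}\label{subst}
\x=\bu_1+\cdots+\bu_d,\qquad \y=\bu_{d+1}+\cdots+\bu_k
\end{equation}
in $f(\x\y)$. The result has degree $k$, so a monomial involving all $k$ vectors
is multilinear and comes from $F$. Let $\Gamma(\bu)$ be the sum of these terms.
Then
\begin{equation}\label{split}
f(\x\y)=\Gamma(\bu)+R_1(\bu)+\cdots+R_k(\bu),
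\end{equation}
where $R_j$ does not depend on $\bu_j$. The form $\Gamma$ has integer
coefficients. It is unchanged when we permute the vectors within either block in
\eqref{subst}, or exchange the two blocks. Checking one monomial of $F$ at a
time, we find that
\begin{equation}\label{diag}
\Gamma(\x,\ldots,\x,\y,\ldots,\y)=(d!)^2F(\x\y).
\end{equation}
Write $\Gamma(\bu)=\bg(\w)\cdot\bu_k$, where now $\w=(\bu_1,\ldots,\bu_{k-1})$.

\begin{lem}\label{count}
For $L\geq1$ there are $O(L^{(k-1)n-\rho})$ integer points $\w$ with
$|\w|\leq L$ and $\bg(\w)=\mathbf 0$.
\end{lem}

\begin{proof}
Differentiating \eqref{diag} in $y_i$ and putting $\y=\x$ gives
$d\,\gamma_i(\x,\ldots,\x)=(d!)^2x_i(\partial_iF)(\x\x)$. So
$\bg(\x,\ldots,\x)=\mathbf 0$ implies $\x\x\in Z$. The map $\x\mapsto\x\x$ has
finite fibres, so the variety $\bg=\mathbf 0$ meets the diagonal
$\bu_1=\cdots=\bu_{k-1}$ in dimension at most $n-\rho$. The diagonal is cut out
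by $(k-2)n$ linear forms. By (A) the variety has dimension at most
$(k-1)n-\rho$, and (B) completes the proof.
\end{proof}

\begin{prop}\label{bilinear}
Let $0<\kappa<\rho/((k-1)2^{k-1})$. Let $\omega_1,\omega_2$ be functions of
modulus at most $1$, supported on $[1,X]^n$ and $[1,Y]^n$ respectively. If
$1\leq Q\leq Y^{k-1}$ and $\alpha\in\mathfrak m(Q)$, then
\[
E:=N^{-n}\sum_{\x,\y}\omega_1(\x)\omega_2(\y)\,e(\alpha f(\x\y))\ll Q^{-\kappa}.
\]
\end{prop}

\begin{proof}
Let $G_P$ be the $d$-fold convolution of $g_P$ on $\Z^n$. If $P\geq1$ and
$\x\in[1,P]^n$, then $G_P(\x)\gg P^{-n}$, as we see by keeping the
representations $\x=\bu_1+\cdots+\bu_d$ with $\bu_1,\ldots,\bu_{d-1}\in[0,P]^n$.
With $\x,\y$ as in \eqref{subst}, we have
\[
E=\sum_{\bu}g_{(X,\ldots,X,Y,\ldots,Y)}(\bu)\,
\frac{\omega_1(\x)}{X^nG_X(\x)}\,\frac{\omega_2(\y)}{Y^nG_Y(\y)}\,
e(\alpha f(\x\y)).
\]
The two fractions are $O(1)$. The first does not depend on $\bu_k$, and the
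second does not depend on $\bu_1$. By \eqref{split}, Lemma \ref{weights} applies
with $\Phi=\alpha\Gamma$. It bounds $|E|^{2^{k-1}}$ in terms of a value of
$T_{\alpha\Gamma}$ whose lengths are all at least $Y$ and have product at least
$N^d$.

Let $\varepsilon>0$ be small, and put $L=Q^{1/(k-1)}$ and $H=L^{1-\varepsilon}$,
so that $1\leq H\leq Y$. We apply Corollary \ref{shrink}, and use the symmetries
of $\Gamma$ to move the longest variable to the last place. This gives
\begin{equation}\label{T}
|E|^{2^{k-1}}\ll T_{\alpha\Gamma}(\bP)
=\sum_{\w}g_{(P_1,\ldots,P_{k-1})}(\w)\,\theta_{P_k}(\alpha\bg(\w))
\end{equation}
for some $\bP$ with
\[
H\leq P_1,\ldots,P_{k-1}<\sqrt2H,\qquad
P_k\geq\max\{1,\ N^d(\sqrt2H)^{1-k}\}.
\]
In \eqref{T} the factor $\theta_{P_k}$ is $O(1)$, and the weight of $\w$ is at
most $H^{-(k-1)n}\exp(-\pi|\w|^2/(2H^2))$. As $\bg$ is homogeneous of degree
$k-1$, there is $c_0=c_0(F)\in(0,1]$ such that $|\w|\leq c_0L$ implies
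$|\bg(\w)|\leq Q$. We divide the sum into three parts.

The terms with $|\w|>c_0L$ form a Gaussian tail, and contribute
$O(\exp(-c_0^2L^{2\varepsilon}))$.

If $|\w|\leq c_0L$ and $\bg(\w)\neq\mathbf 0$, then some $|\gamma_i(\w)|$ is an
integer in $[1,Q]$. Since $\alpha\in\mathfrak m(Q)$,
\[
P_k\|\alpha\bg(\w)\|\geq Q(\sqrt2H)^{1-k}\geq2^{-d}L^\varepsilon .
\]
By \eqref{decay}, these terms contribute $O(\exp(-4^{-d}L^{2\varepsilon}))$.

By Lemma \ref{count}, the remaining terms contribute
$O((L/H)^{(k-1)n}L^{-\rho})$.

Altogether $|E|^{2^{k-1}}\ll Q^{\varepsilon n-\rho/(k-1)}$, which suffices when
$\varepsilon$ is small enough.
\end{proof}

For the rest of the proof of Theorem \ref{asym} we assume \eqref{hyp}, which
allows us to fix $\kappa$ with
\begin{equation}\label{kappa}
\max\Big\{2,\frac{d}{\delta(k-1)}\Big\}<\kappa<\frac{\rho}{(k-1)2^{k-1}} .
\end{equation}
Let $Q_0=(\log N)^B$, where $B>0$ is fixed.

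\begin{prop}\label{minor}
We have
\[
\int_{\mathfrak m(Q_0)}|S(\alpha)|\,d\alpha\ll N^{n-d}(\log N)^{2n}Q_0^{2-\kappa}.
\]
\end{prop}

\begin{proof}
Put $Q_j=2^jQ_0$, and let $J$ be the largest integer with $Q_J\leq Y^{k-1}$.
Then $\mathfrak m(Q_0)$ is covered by $\mathfrak m(Q_J)$ and the sets
$\M(Q_{j+1})\cap\mathfrak m(Q_j)$ with $0\leq j<J$. By Proposition
\ref{bilinear} the integral is
\[
\ll N^n(\log N)^{2n}\Big(Y^{-(k-1)\kappa}+N^{-d}\sum_{j\geq0}Q_j^{2-\kappa}\Big).
\]
The result follows because $\delta(k-1)\kappa>d$ and $\kappa>2$.
\end{proof}

\section{The major arcs estimate}\label{sec4}

Define
\[
\mathcal S_{a,q}=\frac1{\phi(q)^n}\sum_{\z\in\UU_q^n}e\Big(\frac{af(\z)}q\Big),
\qquad
I(\tau)=\int_{[0,1]^{2n}}e(\tau F(\bs\bt))\,d\bs\,d\bt .
\]
We state the usual approximation for a general weight, since we shall use it
twice.

\begin{lem}\label{approx}
Let $\lambda\geq0$, $q\in\mathbb N$ and $0<\eta\leq1$. Suppose that
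\[
\bigg|\frac1P\sum_{\substack{1\leq m\leq tP\\ m\equiv r\ (\mathrm{mod}\ q)}}\lambda(m)
-\frac{\mathbf 1_{\UU_q}(r)}{\phi(q)}\,t\bigg|\leq\eta
\qquad(P\in\{X,Y\},\ r\in\Z,\ 0\leq t\leq1).
\]
Then, for $a\in\Z$ and $\tau\in\R$,
\[
N^{-n}S_\lambda(a/q+\tau N^{-d})
=\mathcal S_{a,q}I(\tau)+O\big(q^{2n}(1+|\tau|)(\eta+N^{-1})\big).
\]
\end{lem}

\begin{proof}
Let $\mu_{P,r}$ be the measure on $[0,1]$ with mass $\lambda(m)/P$ at $m/P$ for
each $1\leq m\leq P$ congruent to $r$ modulo $q$. Its total mass is at most $2$.
For $\psi\in C^1[0,1]$, integration by parts gives
\begin{equation}\label{parts}
\Big|\int\psi\,d\mu_{P,r}-\frac{\mathbf 1_{\UU_q}(r)}{\phi(q)}\int_0^1\psi(t)\,dt\Big|
\leq\eta\,(\sup|\psi|+\sup|\psi'|).
\end{equation}
Put $\x=X\bs$ and $\y=Y\bt$, so that $N^{-d}f(\x\y)=F(\bs\bt)+O(N^{-1})$. Up to
an error $O(|\tau|/N)$, the residue class $(\mathbf r,\mathbf r')$ of $(\x,\y)$
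contributes $e(af(\mathbf r\mathbf r')/q)$ times the integral of
$e(\tau F(\bs\bt))$ against a product of $2n$ such measures. Applying
\eqref{parts} in one variable at a time, we see that this integral is
\[
\mathbf 1_{\UU_q^{2n}}(\mathbf r,\mathbf r')\,\phi(q)^{-2n}I(\tau)+O(\eta(1+|\tau|)).
\]
Now sum over the $q^{2n}$ classes. Each $\z\in\UU_q^n$ equals
$\mathbf r\mathbf r'$ for exactly $\phi(q)^n$ of them.
\end{proof}

\begin{lem}\label{local}
We have $\mathcal S_{a,q}\ll q^{-\kappa}$ for $a\in\UU_q$, and
$I(\tau)\ll(1+|\tau|)^{-\kappa}$.
\end{lem}

\begin{proof}
Fix $a,q,\tau$, put $\alpha=a/q+\tau N^{-d}$, and take
$\lambda=(q/\phi(q))\mathbf 1_{\UU_q}$. For large $N$, Lemma \ref{approx}
applies with $\eta=q/Y$. Thus
\[
\lim_{N\to\infty}N^{-n}S_\lambda(\alpha)=\mathcal S_{a,q}I(\tau).
\]
If $q\geq2$ and $\tau=0$, then $\|m\alpha\|\geq1/q$ for $1\leq m<q$, so
$\alpha\in\mathfrak m(q/2)$ for large $N$. Proposition \ref{bilinear}, with an
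exponent $\kappa'$ slightly larger than $\kappa$, gives
$\mathcal S_{a,q}\ll(q/\phi(q))^{2n}q^{-\kappa'}\ll q^{-\kappa}$. If $q=1$ and
$|\tau|\geq2$, then for large $N$ we have $\|m\alpha\|=m|\tau|N^{-d}$ for
$1\leq m\leq|\tau|$. So $\alpha\in\mathfrak m(|\tau|/2)$, and the same
proposition gives $I(\tau)\ll|\tau|^{-\kappa}$. The bounds for
$\mathcal S_{a,1}$ and for $|\tau|<2$ are trivial.
\end{proof}

It follows that $A(q)=\sum_{a\in\UU_q}\mathcal S_{a,q}\ll q^{1-\kappa}$. Since
$\kappa>2$, the singular series and the singular integral
\[
\mathfrak S=\sum_{q=1}^\infty A(q),\qquad \mathfrak J=\int_\R I(\tau)\,d\tau
\]
converge absolutely.

\begin{prop}\label{major}
We have
\[
\int_{\M(Q_0)}S(\alpha)\,d\alpha
=N^{n-d}\big(\mathfrak S\mathfrak J+O(Q_0^{2-\kappa})\big).
\]
\end{prop}

\begin{proof}
The set $\M(Q_0)$ is the union of the arcs $\{a/q+\tau N^{-d}:|\tau|\leq Q_0/q\}$
with $q\leq Q_0$ and $a\in\UU_q$. They are disjoint, as $2Q_0^2<N^d$. By (C),
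Lemma \ref{approx} applies on each of them with $\lambda=\Lambda^*$ and
$\eta=Q_0^{-2n-1-\kappa}$, and its error term is $O(Q_0^{-\kappa})$. Hence
\[
N^{d-n}\int_{\M(Q_0)}S(\alpha)\,d\alpha
=\sum_{q\leq Q_0}A(q)\int_{|\tau|\leq Q_0/q}I(\tau)\,d\tau+O(Q_0^{2-\kappa}).
\]
By Lemma \ref{local}, completing the integrals and then the sum changes this by
\[
\ll\sum_{q\leq Q_0}q^{1-\kappa}(Q_0/q)^{1-\kappa}+\sum_{q>Q_0}q^{1-\kappa}
\ll Q_0^{2-\kappa}. \qedhere
\]
\end{proof}

\subsection{Singular series and singular integral}

It remains to check positivity, for which the argument is standard.

\begin{lem}\label{positive}
If $f$ satisfies \textup{($\star$)}, then $\mathfrak S>0$ and $\mathfrak J>0$.
\end{lem}

\begin{proof}
The Chinese remainder theorem shows that $A$ is multiplicative. So $\mathfrak S$
is the absolutely convergent product of the factors $\sum_{j\geq0}A(p^j)$, and
it suffices to show that each is positive. If $\nu(p^t)$ is the number of zeros
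of $f$ in $\UU_{p^t}^n$, then orthogonality gives
\[
\sum_{j=0}^tA(p^j)=p^t\phi(p^t)^{-n}\nu(p^t)\geq p^{-(n-1)t}\nu(p^t).
\]
Take a non-singular zero $\z^*\in(\Z_p^\times)^n$, and say $\partial_1f(\z^*)$
has finite valuation $v$. By Hensel's lemma, every $(z_2,\ldots,z_n)$ congruent
to $(z_2^*,\ldots,z_n^*)$ modulo $p^{2v+1}$ extends to a zero of $f$ in
$(\Z_p^\times)^n$. Thus $\nu(p^t)\geq p^{(n-1)(t-2v-1)}$ for $t>2v$, and the
factor at $p$ is at least $p^{-(n-1)(2v+1)}$.

By dominated convergence and the Fourier transform of the Fej\'er kernel,
\[
\mathfrak J=\lim_{\eta\to0^+}\int_\R I(\tau)
\Big(\frac{\sin\pi\eta\tau}{\pi\eta\tau}\Big)^2d\tau
=\lim_{\eta\to0^+}\frac1\eta\int_{[0,1]^{2n}}
\max\Big\{0,1-\frac{|F(\bs\bt)|}\eta\Big\}\,d\bs\,d\bt .
\]
If $\z\in(0,1)^n$ is a non-singular zero of $F$, then $s_i=t_i=\sqrt{z_i}$
defines a non-singular zero of $F(\bs\bt)$ in $(0,1)^{2n}$. Near this point
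$F(\bs\bt)$ can be taken as a coordinate, so the set where
$|F(\bs\bt)|\leq\eta/2$ has measure $\gg\eta$ for small $\eta$. Hence
$\mathfrak J>0$.
\end{proof}

Choose $B$ with $B(\kappa-2)\geq2n+c$. Then \eqref{orth}, Propositions
\ref{minor} and \ref{major}, and Lemma \ref{positive} prove Theorem \ref{asym},
with $\sigma_f=\mathfrak S\mathfrak J$.

\section{Proof of Theorem \ref{new}}\label{sec5}

We first compare $Z$ with $V_F^*$. The following lemma takes the place of
\cite[Theorem 5.1]{Y1}. A similar decomposition over sets of coordinates appears
in \cite{Y3}.

\begin{lem}\label{half}
We have $\rho\geq\frac12\codim V_F^*$.
\end{lem}

\begin{proof}
The variety $Z$ is the union, over $J\subseteq\{1,\ldots,n\}$, of the varieties
\[
Z_J=\{\z\in\C^n:\ z_i=0\ \ (i\in J),\quad \partial_iF(\z)=0\ \ (i\notin J)\}.
\]
Clearly $\dim Z_J\leq n-|J|$. The points of $Z_J$ at which $\partial_iF=0$ for
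all $i\in J$ lie in $V_F^*$, so (A) gives $\dim Z_J\leq\dim V_F^*+|J|$. Adding
the two bounds, we get $2\dim Z_J\leq n+\dim V_F^*$, as required.
\end{proof}

Let $\mathcal N_2(N)$ count the solutions $(p_1q_1,\ldots,p_nq_n)$ of
\eqref{main}, where $p_j\geq q_j$ are primes with $p_j\leq N^{1-\delta}$ and
$q_j\leq N^\delta$, each with weight $\prod_j(\log p_j)(\log q_j)$. This is the
quantity called $\mathcal N_2(f;N;N^{1-\delta},N^\delta)$ in \cite{Y1}. The
conclusion below is proved there under the stronger hypothesis
$\codim V_F^*>2\cdot4^d\max\{4(2d-1),d/\delta\}$.

\begin{thm}\label{quant}
Let $0<\delta\leq1/2$. If $f$ satisfies \textup{($\star$)} and
\[
\codim V_F^*>4^d\max\{2(2d-1),\,d/\delta\},
\]
then $\mathcal N_2(N)\gg N^{n-d}$ for all large $N$.
\end{thm}

\begin{proof}
Lemma \ref{half} gives \eqref{hyp}, so $\mathcal N_\wp(N)\gg N^{n-d}$ by Theorem
\ref{asym}. A pair $(\x,\y)$ counted by $\mathcal N_\wp(N)$ yields the solution
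$\x\y$. Taking $p_j=\max\{x_j,y_j\}$ and $q_j=\min\{x_j,y_j\}$, we see that
$\mathcal N_2(N)$ counts this solution with the same weight. Each solution
arises from at most $2^n$ pairs, so
$\mathcal N_2(N)\geq2^{-n}\mathcal N_\wp(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{new}]
Take $\delta=1/2$, so that $d/\delta\leq2(2d-1)$. Each weight is at most
$(\log N)^{2n}$, so Theorem \ref{quant} provides $\gg N^{n-d}(\log N)^{-2n}$
distinct solutions in semiprimes. This tends to infinity with $N$, because
$n\geq\codim V_F^*>d$.
\end{proof}

\end{document}
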